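\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\usepackage[margin=1.3in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\D}{\mathbb D}
\newcommand{\Db}{\overline{\mathbb D}}
\newcommand{\UM}{\Upsilon_{\mathcal M}}
\newcommand{\OM}{\Omega_{\mathcal M}}
\DeclareMathOperator{\Gal}{Gal}

\title{The Master Teapot of the Mandelbrot set is solid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Master Teapot of the whole quadratic family: the closure of the set of pairs $(z,\lambda)$ in which $\log\lambda$ is the core entropy of a critically periodic quadratic polynomial and $z$ is a Galois conjugate of $\lambda$. Unlike the real teapot, it contains the solid cylinder $\Db\times[1,2]$. In fact, near every external angle, the conjugates of a single growth rate can approximate any symmetric closed subset of the disk that contains the unit circle. Outside the disk, Galois conjugates and eigenvalues of Markov matrices have the same closure. It follows that the Thurston set of the Mandelbrot set contains the unit disk and is path-connected and locally connected, which answers a question of Tiozzo.
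\end{abstract}

\maketitle

\section{Introduction}

A quadratic polynomial $f_c(x)=x^2+c$ with finite critical orbit preserves a finite tree, its Hubbard tree. The entropy of $f_c$ on this tree is the \emph{core entropy}. Its exponential $\lambda(f_c)\in[1,2]$ is an algebraic integer, called the \emph{growth rate}. We write $\Gal(\lambda)$ for the set of Galois conjugates of $\lambda$, and $\D$ for the open unit disk. To see which algebraic integers can be growth rates, Thurston \cite{thurston} plotted these conjugates for real $c$. His pictures led to the Master Teapot $\Upsilon_2^{cp}\subset\C\times\R$ and to its projection, the Thurston set $\Omega_2^{cp}\subset\C$. Here we study the corresponding sets for all complex $c$:
\[
\UM:=\overline{\{(z,\lambda(f_c)) \mid f_c \text{ is critically periodic},\ z\in\Gal(\lambda(f_c))\}},
\]
and its projection $\OM$ to $\C$. We call them the \emph{Master Teapot} and the \emph{Thurston set of the Mandelbrot set}. Tiozzo proposed $\OM$ in \cite[\S1]{TiozzoGalois} and left its geometry as an open question.

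For real $c$, the conjugates in $\D$ are strongly constrained. They avoid the disk of radius $1/2$, and they are zeros of power series with coefficients $\pm1$ \cite{TiozzoGalois}. The set that they fill grows with $\lambda$, by the Persistence Theorem of Bray, Davis, Lindsey and Wu \cite{BDLW}. We show that in the complex family every such constraint disappears.

To state this, recall that a rational angle $\theta\in\Q/\Z$ determines a postcritically finite quadratic polynomial, which is critically periodic when $\theta$ is periodic under doubling. Let $\lambda(\theta)$ be its growth rate, let $Z(\theta)$ be the set of eigenvalues of the Markov matrix of its Hubbard tree, and put
\[
Z^+(\theta):=S^1\cup\{z\in Z(\theta) \mid |z|>1\}.
\]
Lindsey, Tiozzo and Wu \cite{LTW} proved that $Z^+$, and with it $\lambda$, extends continuously to all $\theta\in\R/\Z$. Thus the angle controls the eigenvalues outside the disk. Our main theorem says that it has no control over the conjugates inside.

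\begin{mainthm}[Universality]\label{main:universal}
Let $\theta\in\R/\Z$, and let $E$ be a closed set with $S^1\subset E\subset\Db$ that is invariant under complex conjugation. Then there are periodic angles $\theta_n\to\theta$ such that
\[
\Gal(\lambda(\theta_n))\longrightarrow E\cup Z^+(\theta)
\]
in the Hausdorff metric.
\end{mainthm}

Two consequences describe the sets $\UM$ and $\OM$.

\begin{mainthm}[Solid Teapot]\label{main:teapot}
We have
\[
\UM=\big(\Db\times[1,2]\big)\ \cup\bigcup_{\theta\in\R/\Z}Z^+(\theta)\times\{\lambda(\theta)\}.
\]
This set is connected. It does not change if, in its definition, we allow all postcritically finite quadratic polynomials, or all eigenvalues of their Markov matrices, or both.
\end{mainthm}

\begin{mainthm}[Thurston Set]\label{main:set}
The set $\OM=\Db\cup\bigcup_\theta Z^+(\theta)$ is path-connected and locally connected, and it contains a disk about $0$ of radius greater than $1$.
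\end{mainthm}

For comparison, the critically periodic and postcritically finite Thurston sets of the real family are different \cite[Theorem 5]{BDLW}. The real family also has an arithmetic constraint: its postcritically finite growth rates have norm $\pm1$ or $\pm2$ \cite[\S7]{thurston}. This fails for complex $c$ as well.

\begin{mainthm}[Norms]\label{main:norm}
For each positive integer $m$, the periodic angles $\theta$ for which $\lambda(\theta)$ has norm $\pm4m$ are dense in $\R/\Z$.
\end{mainthm}

The idea of the proof is the following. For real $c$, each letter of the kneading sequence contributes one coefficient $\pm1$ to the kneading polynomial. For complex $c$, a long repetition of the start of the kneading sequence can contribute a term whose exponent is far from the place where the repetition occurs. By nesting repetitions on widely separated scales, we make as many of these terms as we like land on the same power of $z$, with either sign. This lets us prescribe the polynomial inside $\D$.

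The periods in this construction are enormous, and we do not know the least period that produces a conjugate of modulus at most $\epsilon$. We also do not know whether $\UM$ is path-connected.

\subsection{Perspectives on the teapot}
We indicate the closest earlier work and the ideas that we borrow from it.

1. \emph{Real maps.} Tiozzo \cite{TiozzoGalois} proved that $\Omega_2^{cp}$ is path-connected and locally connected, building on methods of Bousch and of Odlyzko and Poonen. Calegari, Koch and Walker \cite{CKW} found a hole in it besides the central one. After \cite{BDLW}, the slices of $\Upsilon_2^{cp}$ were characterized in \cite{LW} and related to graph directed systems in \cite{Wu}. All of this rests on the kneading determinant of Milnor and Thurston \cite{MT}.

2. \emph{Core entropy and veins.} Core entropy is continuous in the angle \cite{TiozzoContinuity,DS}, and it can be computed by an algorithm of Thurston \cite{Gao,Jung}. The paper \cite{LTW} extends kneading theory and persistence to the principal veins. Its teapots are made of eigenvalues, and it conjectures that Galois conjugates give the same sets. Theorem \ref{main:teapot} proves the analogous equality for the whole Mandelbrot set. Our basic recursion \eqref{eq:rec} is a condensed form of Thurston's algorithm, written with the function $j\mapsto j+m_j$ that defines internal addresses \cite{BS}. Lemma \ref{l:trees} is in the spirit of the Branch Theorem of Douady and Hubbard \cite{DH}.

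3. \emph{Irreducibility.} To turn eigenvalues into Galois conjugates, we take the period to be a power of $2$ and expand about $z=1$. This idea is due to Poonen \cite[Lemma 4.1]{TiozzoGalois}, and it is also used in \cite{BDLW}. A Newton polygon version, which yields one irreducible factor of large degree, appears in \cite[\S2]{BHKP}.

\subsection{Structure of the paper}\

{\bf \S\ref{s:prelim}: Preliminaries} recalls Hubbard trees, kneading sequences and the continuity of $Z^+$.

{\bf \S\ref{s:kneading}: A kneading function for complex parameters} attaches to each critically periodic quadratic polynomial a rational function whose zeros are its eigenvalues. It then reduces Theorems \ref{main:universal} and \ref{main:norm} to Proposition \ref{p:main}.

{\bf \S\ref{s:programs}: Programs} introduces a class of angles for which this function can be computed.

{\bf \S\ref{s:roots}: Prescribing the conjugates} proves Proposition \ref{p:main}.

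{\bf \S\ref{s:shape}: The teapot and the Thurston set} proves Theorems \ref{main:teapot} and \ref{main:set}, and shows that the conjugates along a generic vein are already dense in $\D$.

\section{Preliminaries}\label{s:prelim}

We call a complex number \emph{regular} if it is neither $0$ nor a root of unity. We write $\langle m\rangle=1+z+\dots+z^{m-1}$.

\subsection{Hubbard trees}
The facts in this subsection and the next are standard; see \cite{DH,BS,Gao}. Let $\theta$ have exact period $p\ge2$ under doubling. The parameter ray of angle $\theta$ lands at the root of a hyperbolic component. Its center $f=f_c$ has critical period $p$, and every critically periodic $f_c$ with $c\ne0$ arises in this way. Put $c_j=f^j(0)$.

Any two points $x,y$ of the filled Julia set are joined by a unique regulated arc $[x,y]$, and any finite set spans a finite regulated tree. If $0$ is not interior to $[x,y]$, then $f$ maps $[x,y]$ homeomorphically onto $[f(x),f(y)]$. Let $\beta$ be the fixed point at which the ray of angle $0$ lands. The critical point is interior to $[\beta,c_1]$.

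The \emph{Hubbard tree} $T$ is spanned by $c_0,\dots,c_{p-1}$. These points and the branch points cut $T$ into edges, and the Markov matrix records how $f$ maps edges over edges. Its largest eigenvalue is $\lambda(\theta)\le2$. Since the matrix is integral, $\Gal(\lambda(\theta))\subset Z(\theta)$. Complex conjugation gives $Z(-\theta)=Z(\theta)$.

\subsection{Kneading sequences}
The \emph{kneading sequence} of $\theta\in(0,1)$ is $\nu_1\nu_2\dots$, where $\nu_j=1$ if $2^{j-1}\theta$ lies in the arc $(\theta/2,(\theta+1)/2)$, $\nu_j=\star$ if it is an endpoint of this arc, and $\nu_j=0$ otherwise. Suppose that $\theta=0.b_1b_2\dots$ in binary, and that $x_j\in[0,1)$ is the fractional part of $2^j\theta$. Then
\begin{equation}\label{eq:nu}
\nu_j=b_j\ \text{ if }x_j<\theta,\qquad \nu_j=1-b_j\ \text{ if }x_j>\theta,\qquad \nu_j=\star\ \text{ if }x_j=\theta .
\end{equation}
In particular $\nu_1=1$. If $\theta$ has period $p$, the first $\star$ is $\nu_p$. For $1\le i,j<p$, the critical point lies on $[c_i,c_j]$ if and only if $\nu_i\ne\nu_j$. For $1\le j<p$ we define
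\[
m_j:=\min\{m\ge1\mid \nu_{j+m}\ne\nu_m\},
\]
so that $j+m_j\le p$.

\subsection{Eigenvalues outside the disk}

\begin{theorem}[{\cite[Theorem 1.1]{LTW}}]\label{t:LTW}
The map $Z^+$ extends from $\Q/\Z$ to a map on $\R/\Z$, with compact values, that is continuous for the Hausdorff metric.
\end{theorem}

Hence $\lambda(\theta)=\max\{|z| : z\in Z^+(\theta)\}$ is continuous. It takes every value in $[1,2]$, since $\lambda(0)=1$ and $\lambda(1/2)=2$.

\section{A kneading function for complex parameters}\label{s:kneading}

In the first three subsections, $\theta$ has period $p\ge2$ and $f$ is the corresponding center.

\subsection{An enlarged tree}
Let $V=[\beta,c_1]$, and let $K_d$ be the tree spanned by $f^{-d}(\beta)$. These trees increase with $d$. Two points on the boundary of the Fatou component of $c_1$ are joined by a regulated arc through $c_1$. By local connectivity, so are any two points of the Julia set close enough to them. The iterated preimages of $\beta$ are dense in the Julia set, so there is a least $D\ge1$ with $c_1\in K_D$. For $0\le d<D$, let $\mathcal B_d$ be the set of branch points of the tree $K_d\cup V$.

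\begin{lemma}\label{l:trees}
Let $0\le d<D$.
\begin{enumerate}
\item $K_{d+1}=f^{-1}(K_d\cup V)$, and $f$ maps the branch points of $K_{d+1}$ into $\mathcal B_d$.
\item The orbit of every point of $\mathcal B_d$ stays in $K_d$.
\end{enumerate}
\end{lemma}

\begin{proof}
The point $c_1$ is an endpoint of $K_d\cup V$. So the preimage of this tree consists of two copies of it, joined at $0$. This preimage is a regulated tree that contains $f^{-(d+1)}(\beta)$ and has all its endpoints in that set. This proves (1).

For (2), let $d'\le D$ be the first index after $d$ with $K_{d'}\cap V\ne K_d\cap V$. The tree $K_{d'}$ contains $K_{d'-1}$ together with a longer piece of $V$. Hence each point of $\mathcal B_{d'-1}$ is a branch point of $K_{d'}$, and (1) gives $f(\mathcal B_{d'-1})\subset\mathcal B_{d'-1}$. Since $\mathcal B_d\subset\mathcal B_{d'-1}\subset K_{d'-1}$, the orbit of a point of $\mathcal B_d$ meets $V$ only inside $K_{d'-1}\cap V=K_d\cap V$. This orbit starts in $K_d$, and $f(K_d)\subset K_d\cup V$. So it never leaves $K_d$.
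\end{proof}

Put $K=K_D$. By Lemma \ref{l:trees}, $f(K)\subset K$, and therefore $T\subset K$. As vertices of $K$ we take its branch points, the points of $f^{-D}(\beta)$, and $c_0,\dots,c_{p-1}$. This finite set is forward invariant.

\subsection{Weights}

\begin{definition}
A \emph{weight} with parameter $z\in\C$ is a pair $(\ell,\eta)$, where $\eta\in\C$ and $\ell$ is a complex function on the edges of $K$, extended additively to arcs between vertices, such that for every edge $e$
\[
z\,\ell(e)=\begin{cases}\ell(f(e))+\eta&\text{if $0$ is an endpoint of $e$,}\\ \ell(f(e))&\text{otherwise.}\end{cases}
\]
For a weight we set
\[
r_j=\ell[c_1,c_{j+1}]+(1+z^j)\eta\quad(1\le j<p),\qquad r_p=z^p\eta .
\]
\end{definition}

The nonzero weights with $\eta=0$ are the eigenvectors of the Markov matrix of $K$.

\begin{lemma}\label{l:unique}
If $z$ is regular, then a weight with $r_1=0$ is zero.
\end{lemma}

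\begin{proof}
For a vertex $y$ put $B(y)=\ell[\beta,y]$. Mapping forward the two halves of $V$ gives $zB(c_1)=B(c_1)+\ell[c_1,c_2]+2\eta$. This says that $r_1=(z-1)(B(c_1)+\eta)$, so $B(c_1)+\eta=0$. Since $zB(0)=B(c_1)+\eta$, we get $B(0)=0$.

Let $\pi:K\to V$ be the natural retraction, and let $y\ne0$ be a vertex. If $0\notin[\beta,y]$, then $zB(y)=B(f(y))$. If $0\in[\beta,y]$, then
\begin{equation}\label{eq:fold}
zB(y)=B(c_1)+\ell[c_1,f(y)]+2\eta=B(f(y))-2B(\pi(f(y))).
\end{equation}

We prove by induction on $d\le D$ that $B$ vanishes at every vertex whose orbit stays in $K_d$. This is clear for $K_0=\{\beta\}$. Let $d\ge1$, and let $y\neq0$ be such a vertex. Then $f(y)\in K_{d-1}\cup V$, so $\pi(f(y))$ is $f(y)$, or $\beta$, or a point of $\mathcal B_{d-1}$. In the last two cases $B(\pi(f(y)))=0$, by Lemma \ref{l:trees}(2) and the inductive hypothesis. So in every case
\[
zB(y)=\pm B(f(y)).
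\]
The same relation holds along the orbit of $y$, until that orbit reaches $0$. If it does reach $0$, then $B(y)=0$. If not, it reaches a cycle, of length $n$ say. On this cycle $z^nB=\pm B$, so $B$ vanishes there because $z$ is regular. Again $B(y)=0$.

The case $d=D$ gives $\ell=0$, and then $\eta=-B(c_1)=0$.
\end{proof}

\begin{proposition}\label{p:Phi}
There are rational functions $r_1=1,r_2,\dots,r_p\in\Q(z)$, with no poles at regular points, such that
\begin{equation}\label{eq:rec}
z^{m_j}\,r_j=r_{m_j}+r_{j+m_j}\qquad(1\le j<p).
\end{equation}
The regular zeros of $r_p$ are exactly the regular elements of $Z(\theta)$.
\end{proposition}

\begin{proof}
Adding the equation $r_1=1$ to the definition of a weight gives a square linear system over $\Z[z]$. By Lemma \ref{l:unique} it is invertible at each regular $z$. Its solution defines the functions $r_j$.

Fix $j<p$ and write $m=m_j$. The arcs $[c_i,c_{j+i}]$ with $1\le i<m$ do not contain $0$, so $\ell[c_m,c_{j+m}]=z^{m-1}\ell[c_1,c_{j+1}]$. The critical point is interior to $[c_m,c_{j+m}]$ if $j+m<p$, and it is an endpoint if $j+m=p$. Therefore
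\[
z^m\ell[c_1,c_{j+1}]=\begin{cases}\ell[c_1,c_{m+1}]+\ell[c_1,c_{j+m+1}]+2\eta&\text{if }j+m<p,\\ \ell[c_1,c_{m+1}]+\eta&\text{if }j+m=p.\end{cases}
\]
Adding $(z^m+z^{j+m})\eta$ to both sides gives \eqref{eq:rec}.

Let $z$ be regular. If $r_p(z)=0$, then $\eta=0$ and $\ell[c_1,c_2]=1$. So $\ell$ restricts to an eigenvector on $T$, and $z\in Z(\theta)$. Conversely, let $z\in Z(\theta)$. The transposed Markov matrices act on functions that are constant on edges, by summing over preimages. Such functions on $T$, extended by zero, form an invariant subspace of those on $K$. So $z$ is an eigenvalue for $K$, and there is a nonzero weight with $\eta=0$. By Lemma \ref{l:unique} it can be scaled so that $r_1=1$. Hence $r_p(z)=0$.
\end{proof}

We call $\Phi_\theta:=r_p$ the \emph{kneading function} of $\theta$. For the kneading sequence $10\star$ it is the usual kneading polynomial $z^2-z-1$. For $11\star$ it is $(z^3-1)/(z+1)$.

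\subsection{Expansion at infinity}
Put $t=1/z$. Consider the graph on $\{1,\dots,p\}$ that has, for each $j<p$, a \emph{forward} edge $j\to j+m_j$ and a \emph{return} edge $j\to m_j$, both of length $m_j$. The length of a path from $i$ to $j$ equals $j-i$ plus the sum of the initial vertices of its return edges.

\begin{lemma}\label{l:expand}
Each $r_j$ lies in $\Z((t))$ and satisfies $r_j\equiv\langle j\rangle \pmod 2$. For $j\ge2$,
\[
r_j=z^{j-1}-z^{j-2}+\text{lower powers of }z .
\]
\end{lemma}

\begin{proof}
Write \eqref{eq:rec} as $r_j=t^{m_j}(r_{m_j}+r_{j+m_j})$ and iterate. In Laurent series in $t$ over any field, this gives $r_j=\varphi_jr_p$, where $\varphi_j$ is the sum of $t^{\mathrm{length}}$ over the paths from $j$ to $p$. By the formula for lengths, $\varphi_1=t^{p-1}(1+t+\cdots)$, and for $j\ge2$ we have $\varphi_j=t^{p-j}(1+0\cdot t+\cdots)$. So $r_j=\varphi_j/\varphi_1$ lies in $\Z((t))$ and has the stated leading terms. The same argument shows that \eqref{eq:rec} has only one solution with $r_1=1$ in $\mathbb F_2((t))$. Since $z^m\langle j\rangle+\langle m\rangle=\langle j+m\rangle$, that solution is $\langle j\rangle$.
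\end{proof}

\subsection{Reduction of the main theorem}
The following proposition is proved in \S\ref{s:roots}.

\begin{proposition}\label{p:main}
Let $\theta_0\in(1/2,1)$ be a dyadic rational, and let $F\in\Z[z]$ with $F(0)\ne0$. There are periodic angles $\theta_n\to\theta_0$ and integers $k_n$ such that:
\begin{enumerate}
\item $\Gal(\lambda(\theta_n))$ is the set of all regular elements of $Z(\theta_n)$, and $\lambda(\theta_n)$ has norm $\pm4F(0)$;
\item the functions $z^{k_n}\Phi_{\theta_n}(z)$ are holomorphic in $\D$ and converge locally uniformly there to $4F(z)/(z-1)$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorems \ref{main:universal} and \ref{main:norm} from Proposition \ref{p:main}]
By the symmetry $\theta\mapsto-\theta$, it is enough to treat angles in $[1/2,1]$. Taking $F=m$ gives Theorem \ref{main:norm}.

For Theorem \ref{main:universal}, fix $\epsilon\in(0,1)$. By Theorem \ref{t:LTW} there is a dyadic $\theta_0\in(1/2,1)$ within $\epsilon$ of $\theta$ such that $Z^+(\theta_0)$ is within $\epsilon$ of $Z^+(\theta)$. Choose a finite set $A\subset\D\setminus\{0\}$ of Gaussian rationals that is invariant under conjugation and within Hausdorff distance $\epsilon$ of $E$. Let $F\in\Z[z]$ have $A$ as its set of roots, and choose $R\in(1-\epsilon,1)$ with $A\subset\{|z|<R\}$.

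Take $\theta_n$ from Proposition \ref{p:main}, with $n$ large. By Proposition \ref{p:Phi} and Hurwitz's theorem, the conjugates of $\lambda(\theta_n)$ with $|z|\le R$ form a set within Hausdorff distance $\epsilon$ of $A$. The conjugates with $R<|z|\le1$ are within $\epsilon$ of $S^1\subset E$. The conjugates with $|z|>1$ form the set $Z^+(\theta_n)\setminus S^1$, and $Z^+(\theta_n)$ is within $2\epsilon$ of $Z^+(\theta)$. So $\Gal(\lambda(\theta_n))$ is within $4\epsilon$ of $E\cup Z^+(\theta)$. Now let $\epsilon\to0$.
\end{proof}

\section{Programs}\label{s:programs}

From now on we fix a dyadic angle $\theta_0\in(1/2,1)$, with binary expansion $0.w$. The word $w=w_1\dots w_a$ satisfies $a\ge2$ and $w_1=w_a=1$. By \eqref{eq:nu}, the kneading sequence of $\theta_0$ is $\omega0^\infty$, where $\omega$ has length $a$ and $\omega_1=\omega_a=1$. Let $\mu\le a$ be the position of the second $1$ in $\omega$.

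\subsection{Marks and calls}

\begin{definition}
A \emph{program} is a binary word $b_1\dots b_p$ that starts with $w$ and otherwise consists of zeros and disjoint subwords called \emph{events}. An event \emph{at position $P$} starts with the digit $b_{P+1}$, and it is one of the following:
\begin{itemize}
\item a \emph{mark}, which is a single digit $1$;
\item a \emph{call to $P'$}, which is a copy of $b_1\dots b_{P'}$, where $P'$ is the position of an earlier event.
\end{itemize}
The initial word $w$ and each event must be followed by at least $a$ zeros that belong to no event. The \emph{angle} of the program is $\theta=0.\overline{b_1\dots b_p}$.
\end{definition}

Every event starts with a $1$. By induction on the events, a program is made of zeros, isolated ones and copies of $w$, and each isolated one and each copy of $w$ is followed by at least $a$ zeros. Moreover, each copy of $w$ other than the first is the start of a subword $b_1\dots b_{P'}0$ with $b_{P'+1}=1$.

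\begin{lemma}\label{l:program}
The angle $\theta$ of a program has exact period $p$. The word $\nu_1\dots\nu_p$ is obtained from the program by replacing each of these copies of $w$ by $\omega$, and the last digit by $\star$.
\end{lemma}

\begin{proof}
For $1\le j<p$ we compare $x_j=0.b_{j+1}b_{j+2}\dots$ with $\theta$, and apply \eqref{eq:nu}.

Suppose that $b_j$ is the $i$th digit of a copy of $w$, with $i<a$. Then the expansion of $x_j$ starts with $w_{i+1}\dots w_a0^i$, which differs from $w$. So the first $a$ digits decide the comparison, just as they do for $\theta_0$, and $\nu_j=\omega_i$.

In all other cases, the expansion of $x_j$ starts with $0$, or with $10^a$, or with a word $b_1\dots b_{P'}0$ where $b_{P'+1}=1$. Each of these gives $x_j<\theta$, so $\nu_j=b_j$.
\end{proof}

The lemma gives the following values of $m_j$.
\begin{itemize}
\item If $\nu_{j+1}$ is $0$ or $\star$, then $m_j=1$.
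\item If $j<a$, then $m_j\le a$, because $\nu_{j+a}=0\ne\nu_a$.
\item If there is a mark at $P$, then $m_P=\mu$.
\item If there is a call to $P'$ at $P$, then $m_P=P'+1$.
\end{itemize}
Consequently the path of forward edges from $1$ passes through $2a$, through the position of every event, and through $p$.

The equations \eqref{eq:rec} with $j<2a$ involve only $r_1,\dots,r_{2a}$. As in the proof of Lemma \ref{l:expand}, they determine these functions. So $r_1,\dots,r_{2a}$ depend only on $w$.

\subsection{The effect of an event}
Define
\[
r_*=\frac1{z-1},\qquad e_j=r_j-r_*,\qquad \kappa_m=\langle m\rangle-r_m,\qquad \kappa=z^{1-\mu}\kappa_\mu .
\]
Then \eqref{eq:rec} becomes
\begin{equation}\label{eq:e}
e_{j+m_j}=z^{m_j}e_j+\kappa_{m_j}.
\end{equation}
Since $\kappa_1=0$, each zero in the kneading sequence multiplies $e_j$ by $z$. The function $\kappa$ depends only on $w$, and Lemma \ref{l:expand} gives
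\begin{equation}\label{eq:kappa}
\kappa\in2\Z((t)),\qquad \kappa=2t+\text{higher powers of }t .
\end{equation}
For an event at $P$, put
\[
q_P=r_{P+1}+zr_P-1 .
\]
A later call to $P$ contributes to \eqref{eq:e} the term
\begin{equation}\label{eq:digit}
\kappa_{P+1}=-q_P+zr_P+\langle P+1\rangle-1 .
\end{equation}

\begin{lemma}\label{l:events}
Let $q=2r_*+\kappa$.
\begin{enumerate}
\item If there is a mark at $P$, then $e_{P+1}=ze_P+\kappa$ and $q_P=q+2ze_P$.
\item If there is a call to $P'$ at $P$, then $q_P=2zr_P-z^{-P'}q_{P'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Equation \eqref{eq:e} at $j=P$ gives $e_{P+\mu}=z^\mu e_P+\kappa_\mu$. The zeros after the mark give $e_{P+\mu}=z^{\mu-1}e_{P+1}$. This proves the first formula. The second follows because $(1+z)r_*-1=2r_*$.

(2) We have $\nu_{P+i}=\nu_i$ for $1\le i\le P'$. So $m_{P+j}=m_j$ for each $j<P'$ on the forward path from $1$ to $P'$. Subtracting the corresponding equations \eqref{eq:rec} along this path gives
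\[
r_{P+P'}-r_{P'}=z^{P'-1}(r_{P+1}-1).
\]
The zero after the call gives $r_{P+P'+1}=zr_{P+P'}-1$. On the other hand, \eqref{eq:rec} at $j=P$ gives $r_{P+P'+1}=z^{P'+1}r_P-r_{P'+1}$. Combining these three equations, we find
\[
z^{P'}(r_{P+1}-1-zr_P)=-(r_{P'+1}+zr_{P'}-1)=-q_{P'},
\]
which is the assertion.
\end{proof}

The factor $-z^{-P'}$ in (2) drives the construction. Each level of nesting changes the sign of a term and shifts its exponent by an amount that we are free to choose.

\section{Prescribing the conjugates}\label{s:roots}

\subsection{The construction}
Let $F$ be as in Proposition \ref{p:main}, and put $q'=q+2z^{a+1}\kappa$. Then $(1+2z^{a+1})q-q'=4z^{a+1}r_*$. Multiplying by $F$ and repeating terms as needed, we can write
\begin{equation}\label{eq:target}
4z^{a+1}r_*F=\sum_{i=1}^k\sigma_i\,z^{d_i}v_i,\qquad \sigma_i\in\{\pm1\},\quad d_i\ge0,\quad v_i\in\{q,q'\}.
\end{equation}
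These data stay fixed. Let $L$ be a large integer, and set
\[
X_i=10^{3i-2}L,\qquad Y_i=10X_i,\qquad W_i=100X_i,\qquad S=X_{k+1}.
\]
Define also
\[
(U_i,\delta_i)=\begin{cases}(Y_i,\;X_i)&\text{if }\sigma_i=+1,\\ (W_i,\;X_i+Y_i)&\text{if }\sigma_i=-1.\end{cases}
\]

The program depends on three more integers $g$, $p$ and $x$. We take $a\le g\le a+n_\kappa$, where $n_\kappa$ is the number of regular zeros of $\kappa$. We take $p$ large in terms of $L$, and $S\le x\le p/2$. Put
\[
n_0=\delta_1+d_1-g,\qquad g_i=\delta_i+d_i-n_0,
\]
so that $g_1=g$. The program has length $p$, and its events come in three groups.
\begin{enumerate}
\item[(A)] For each $i\le k$, there is a mark at $X_i$, a call to $X_i$ at $Y_i$, and a call to $Y_i$ at $W_i$. If $v_i=q'$, there is also a mark at $X_i-a-1$.
\item[(B)] There is a mark at $x$.
\item[(C)] For each $i\le k$, there is a call to $U_i$ at position $p-g_i-U_i-1$.
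\end{enumerate}
The events in (C) are well separated when $L$ is large, because $\delta_{i+1}-\delta_i\ge989X_i$ while $U_i\le100X_i$. They lie beyond position $3p/4$ when $p$ is large. So we do have a program. Its angle $\theta$ satisfies $|\theta-\theta_0|\le2^{-L}$.

Following \eqref{eq:e} from $S$ to $p$, and using Lemma \ref{l:events}(1) at $x$, we get
\begin{equation}\label{eq:Phi}
\Phi_\theta=\Psi+z^{p-S}e_S+z^{p-x-1}\kappa,\qquad\text{where}\quad \Psi=r_*+\sum_{i=1}^kz^{g_i}\kappa_{U_i+1}.
\end{equation}
By \eqref{eq:e}, \eqref{eq:digit} and Lemma \ref{l:events}, the functions $e_S$ and $\kappa_{U_i+1}$ are determined by $w$ and the events in (A). They do not depend on $g$, $p$ or $x$.

\subsection{Controlling the roots in the disk}
All our functions are holomorphic in $\D\setminus\{0\}$. We write $O(z^n)$ for a function that, for each $R<1$, is bounded by $C|z|^n$ on $0<|z|\le R$. The constant $C$ may depend on $R$, $w$ and the data in \eqref{eq:target}, but not on $L$, $g$, $p$ or $x$.

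\begin{lemma}\label{l:approx}
For large $L$ we have $z^{n_0}\Phi_\theta=4z^{a+1}r_*F+O(z^L)$.
\end{lemma}

\begin{proof}
The functions $e_{2a},\kappa,\kappa_\mu,q,q'$ are $O(z^{-c})$ for a constant $c$ that depends only on $w$. We claim that
\begin{equation}\label{eq:small}
e_P=O(z^{P/2})\qquad\text{for }P\in\{X_i,Y_i,W_i,S\},
\end{equation}
except that $e_{X_i}=z^a\kappa+O(z^{X_i/2})$ when $v_i=q'$. We also claim that
\begin{equation}\label{eq:qs}
q_{X_i}=v_i+O(z^L),\quad q_{Y_i}=-z^{-X_i}\big(v_i+O(z^L)\big),\quad q_{W_i}=z^{-X_i-Y_i}\big(v_i+O(z^L)\big).
\end{equation}

We prove both claims together, taking the positions in increasing order. By \eqref{eq:e}, $e_P$ is the sum of $z^{P-2a}e_{2a}$ and of one term $z^{P-Q-m_Q}\kappa_{m_Q}$ for each earlier event, at position $Q$ say. If $P=X_i$ and there is a mark at $X_i-a-1$, its term is $z^a\kappa$. For every other earlier event we have $Q\le P/10$ and $m_Q\le Q$. Moreover $\kappa_{m_Q}=O(z^{-Q})$: this is clear for a mark, and for a call it follows from \eqref{eq:digit} and the inductive hypothesis. So each of these boundedly many terms is $O(z^{P-3Q})$, which gives \eqref{eq:small} at $P$. If $P\ne S$, the formula for $q_P$ in \eqref{eq:qs} then follows from Lemma \ref{l:events}.

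By \eqref{eq:digit}, \eqref{eq:small} and \eqref{eq:qs},
\[
\kappa_{U_i+1}=\sigma_iz^{-\delta_i}\big(v_i+O(z^L)\big).
\]
Since $n_0+g_i-\delta_i=d_i$, equation \eqref{eq:target} gives
\[
z^{n_0}\sum_iz^{g_i}\kappa_{U_i+1}=4z^{a+1}r_*F+O(z^L).
\]
The remaining terms of \eqref{eq:Phi} are $O(1)$, and $n_0\ge L$.
\end{proof}

In particular, for large $L$ the first nonzero Laurent coefficient of $\Phi_\theta$ at $z=0$ is $-4F(0)$.

\subsection{Irreducibility}

\begin{lemma}\label{l:irred}
For each large $L$, one can choose $g$, $p$ and $x$ so that the regular zeros of $\Phi_\theta$ are exactly the roots of a monic irreducible polynomial $G\in\Z[z]$ with $G(0)=\pm4F(0)$.
\end{lemma}

\begin{proof}
\emph{Step 1: the choice of $g$.} We have $\Psi=r_*+z^g\Psi_0$, where $\Psi_0$ does not depend on $g$. At a regular point $\zeta$ we have $r_*(\zeta)\ne0$, so $\Psi(\zeta)=0$ for at most one value of $g$. There are $n_\kappa+1$ values available. We fix one for which $\Psi$ does not vanish at any regular zero of $\kappa$.

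\emph{Step 2: a large irreducible factor.} The functions $\Psi$, $e_S$ and $\kappa$ lie in $\Q(z)\cap\Z((t))$ and have no regular poles. So they have a common denominator $z^nC(z)$, where $C$ is a product of cyclotomic polynomials. Neither $n$ nor $C$ depends on $p$ or $x$. By \eqref{eq:Phi} and Lemma \ref{l:expand},
\[
N_x:=z^nC(z)\,\Phi_\theta(z)
\]
is a monic integer polynomial of degree $n+\deg C+p-1$. Take $p$ to be a power of $2$. Then $\langle p\rangle\equiv(z-1)^{p-1}\pmod2$, so Lemma \ref{l:expand} gives
\[
N_x=z^nC(z)(z-1)^{p-1}+2A_x,\qquad A_x\in\Z[z].
\]

For $A\in\Z[z]$, let $o(A)$ be the order of vanishing at $z=1$ of the reduction of $A$ modulo $2$. By \eqref{eq:kappa}, $J=z^nC\kappa/2$ is a monic integer polynomial. Put $j_0=\deg J+1$. From \eqref{eq:Phi},
\[
A_x-A_{x+1}=z^{p-x-2}(z-1)J .
\]
So of any two consecutive values of $x$, at least one satisfies $o(A_x)\le j_0$. We call such values \emph{good}.

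Let $x$ be good, and let $p-1>3j_0$. Suppose that $N_x=N'N''$ in $\Z[z]$, with $o(N')>j_0$ and $o(N'')>j_0$. Expand in powers of $z-1$. The first $j_0+1$ coefficients of both factors are even, so those of $N_x$ are divisible by $4$. This gives $o(A_x)>j_0$, a contradiction.

Now $o(N_x)\ge p-1>3j_0$. If every irreducible factor of $N_x$ had $o\le j_0$, we could group the factors into such a pair $N',N''$. So some monic irreducible factor $G$ has $o(G)>j_0$. The cofactor $H=N_x/G$ must then have $o(H)\le j_0$. Hence
\[
\deg G\ge p-1-j_0,\qquad \deg H\le n+\deg C+j_0 .
\]

\emph{Step 3: the cofactor.} By Proposition \ref{p:Phi}, all roots of $N_x$ have modulus at most $2$. So $H$ belongs to a finite set of polynomials that does not depend on $p$ or $x$. Let $\mathcal E$ be the finite set of all regular roots of these polynomials, and let $\zeta\in\mathcal E$. We use \eqref{eq:Phi}.
\begin{itemize}
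\item If $\kappa(\zeta)=0$, then $\Phi_\theta(\zeta)=\Psi(\zeta)+\zeta^{p-S}e_S(\zeta)$, and $\Psi(\zeta)\neq0$ by Step 1. This vanishes for at most one $p$.
\item If $\kappa(\zeta)\ne0$, then for each $p$ the value $\Phi_\theta(\zeta)$ vanishes for at most one $x$.
\end{itemize}
The number of good $x$ tends to infinity with $p$. So for a large power of two $p$, there is a good $x$ for which $\Phi_\theta$ has no zero in $\mathcal E$. Then $H$ has no regular root, so it is a power of $z$ times a product of cyclotomic polynomials.

The first nonzero coefficient of $N_x$ is $\pm4F(0)$, and $G\ne z$. Therefore $G(0)=\pm4F(0)$. In particular $G$ is not cyclotomic, so its roots are regular. They are all the regular zeros of $N_x$, and hence of $\Phi_\theta$.
\end{proof}

\subsection{Proof of Proposition \ref{p:main}}

\begin{proof}
For each large $L$, let $\theta$ be the angle given by Lemma \ref{l:irred}. These angles tend to $\theta_0$ as $L\to\infty$. By Lemma \ref{l:approx}, the functions $z^{n_0-a-1}\Phi_\theta$ are holomorphic in $\D$ and converge locally uniformly to $4F/(z-1)$. This is (2).

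By Proposition \ref{p:Phi}, the roots of $G$ are the regular elements of $Z(\theta)$. Since $|G(0)|\ge4$, one of them has modulus greater than $1$. So $\lambda(\theta)>1$, and $\lambda(\theta)$ is itself a regular element of $Z(\theta)$. Thus $G$ is its minimal polynomial, which gives (1).
\end{proof}

\section{The teapot and the Thurston set}\label{s:shape}

We use a topological lemma of Bousch, in the form given in \cite[Lemma 3.4]{TiozzoGalois}.

\begin{lemma}\label{l:bousch}
Let $\Lambda$ be a compact, connected, locally connected space. Let $\tau$ be a map from $\Lambda$ to the compact subsets of a compact metric space, continuous for the Hausdorff metric, and let $\Sigma=\bigcup_{s\in\Lambda}\tau(s)$.
\begin{enumerate}
\item If $\tau(s)$ is connected for some $s$, then $\Sigma$ is connected.
\item If $U$ is open and $\tau(s)\cap U$ is discrete for every $s$, then $\Sigma\cap U$ is locally connected.
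\end{enumerate}
\end{lemma}

\begin{proof}[Proof of the Solid Teapot Theorem \ref{main:teapot}]
Put $\tau(\theta)=(\Db\cup Z^+(\theta))\times\{\lambda(\theta)\}$. By Theorem \ref{t:LTW} this depends continuously on $\theta$, so $\Sigma=\bigcup_\theta\tau(\theta)$ is compact. Since $\lambda$ maps onto $[1,2]$, the set $\Sigma$ is the right-hand side of the formula in the theorem.

For each rational $\theta$, the set $\Sigma$ contains $Z(\theta)\times\{\lambda(\theta)\}$. So it contains $\UM$, and also each of the larger sets mentioned in the theorem. Conversely, Theorem \ref{main:universal} with $E=\Db$ shows that $\tau(\theta)\subset\UM$ for every $\theta$. Hence all these sets equal $\Sigma$. Finally, $\tau(0)=\Db\times\{1\}$ is connected, so $\Sigma$ is connected by Lemma \ref{l:bousch}(1).
\end{proof}

The next lemma adapts the count of cycles in \cite{TiozzoContinuity}.

\begin{lemma}\label{l:discrete}
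For every $\theta\in\R/\Z$ and $R>1$, the set $Z^+(\theta)\cap\{|z|>R\}$ is finite.
\end{lemma}

\begin{proof}
By Theorem \ref{t:LTW}, it suffices to bound the size of this set uniformly over periodic $\theta$. Let $\Delta(t)$ be the determinant of the linear system $r_j=t^{m_j}(r_{m_j}+r_{j+m_j})$, $1\le j<p$, with $r_p=0$. By Proposition \ref{p:Phi}, $\Delta(1/z)=0$ for each regular $z\in Z(\theta)$.

The polynomial $\Delta$ is a signed sum of $t^{\mathrm{length}}$ over the collections of disjoint cycles in the graph of \S\ref{s:kneading}. Such a collection is determined by the set of initial vertices of its return edges, and its total length is the sum of those vertices. Hence $\Delta(0)=1$, and $|\Delta(t)|\le\prod_{i\ge1}(1+|t|^i)$ for $|t|<1$. Jensen's formula now bounds the number of zeros with $|t|\le1/R$ in terms of $R$ alone.
\end{proof}

\begin{proof}[Proof of the Thurston Set Theorem \ref{main:set}]
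The formula for $\OM$ and its connectedness follow from Theorem \ref{main:teapot} by projection. The real Thurston set is contained in $\OM$, and it contains an open annulus about $S^1$ \cite[Proposition 6.1]{TiozzoGalois}. So $\OM$ contains a disk about $0$ of radius greater than $1$. In particular it is locally connected at each point of $\Db$. It is locally connected at all other points by Lemmas \ref{l:bousch}(2) and \ref{l:discrete}, applied with $\tau=Z^+$ and $U=\{|z|>1\}$. A compact, connected, locally connected metric space is path-connected.
\end{proof}

We end by showing that the real vein, whose conjugates avoid a disk about $0$, is atypical. The \emph{wake} of a center of period at least $2$ is the open interval in $(0,1)$ between the two angles whose rays land at the root of its hyperbolic component. The \emph{combinatorial vein} of an angle $\theta$ is the set of centers whose wake contains $\theta$.

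\begin{corollary}
For a residual set of angles $\theta$, the Galois conjugates of the growth rates along the combinatorial vein of $\theta$ accumulate at every point of $\Db$.
\end{corollary}

\begin{proof}
Let $O_n$ be the union of the wakes of those centers whose growth rate has a conjugate within $1/n$ of each point of $\Db$. This set is open. By Theorem \ref{main:universal}, the endpoints of these wakes are dense in $\R/\Z$, so $O_n$ is dense. Every angle in $\bigcap_nO_n$ has the required property.
\end{proof}

\end{document}
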